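\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Idle}{\mathsf{Idle}}
\newcommand{\Wait}{\mathsf{Wait}}
\newcommand{\Fire}{\mathsf{Fire}}
\newcommand{\Load}{\mathsf{Load}}
\newcommand{\Drain}{\mathsf{Drain}}

\title{Steepest Ascent Can Take Exponential Time\\ on Constraint Graphs of Treedepth Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the number of steps that steepest ascent needs to find a local maximum of a quadratic function of $N$ Boolean variables. Cohen, Jeavons, Kaznatcheev, van Marle, and Vazquez Alferez recently conjectured that an exponentially long steepest ascent requires a constraint graph of treedepth at least four. We disprove this conjecture. We construct an instance of treedepth three, called the hub counter, on which steepest ascent takes $\Omega(1.08^N)$ steps however ties are broken. Deleting one variable splits the instance into stars with six vertices each. The treedepth is optimal, since every ascent at treedepth two has at most quadratic length. Furthermore, we show that \emph{any} rule that always obtains a $1/\rho$ fraction of the best available improvement can be forced to take $2^{\Omega(N/\rho)}$ steps at treedepth three, whereas a simple rule with $\rho=N$ always stops within $O(N^3)$ steps. As an application, stepwise regression can take exponentially many steps on a nearly orthonormal design whose correlation graph has treedepth three.
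\end{abstract}

\section{Introduction}

Many problems in optimization, statistics, and the sciences are attacked by changing one variable at a time for as long as an objective improves. Examples include the relaxation of symmetric neural networks \citep{HL88}, models of evolution on fitness landscapes \citep{KCJ20}, and stepwise variable selection \citep{Efr60,SIBD11}. The most natural rule is \emph{steepest ascent}, which always makes the change that improves the objective the most. When the objective is a qu adratic function of Boolean variables, its interactions form a graph, and one would like to know which graphs guarantee that steepest ascent stops quickly.

In this paper, we study this question for graphs of small \emph{treedepth}. A connected graph has treedepth at most two if it is a star, and at most three if deleting one vertex leaves a disjoint union of stars. On a star, every sequence of improving steps is short. At treedepth three, \citet{CJK26} showed that a carefully chosen sequence of improving steps can be exponentially long. They asked whether the same can happen to steepest ascent, noted that the established ways of turning a long ascent into a steepest one increase the treedepth, and conjectured that treedepth at least four is required.

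There is good reason to expect steepest ascent to be fast at treedepth three. The stars can communicate only through one shared bit. Moreover, an exponentially long run needs very large weights, and the stars that carry them must stay still while the shared bit changes many times. A rule that always takes the largest improvement seems unlikely to leave them alone.

\subsection{The Hub Counter: Overview}

We show that steepest ascent is nevertheless exponential at treedepth three. Our instance, the \emph{hub counter}, has one shared variable, the \emph{hub}, and $n$ stars, the \emph{blocks}, whose weights grow geometrically. Each block stores one bit: it is either \emph{charged} or \emph{discharged}. The stored bit is protected by leaves whose flips gain very little, so a heavy block waits until all lighter blocks have finished. When its turn comes, a charged block \emph{fires}. It discharges and forces the hub to flip, and this flip recharges every lighter block of the opposite parity. The set $Q$ of charged blocks therefore evolves as
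\begin{equation}\label{eq:update}
Q\;\longrightarrow\;(Q\setminus\{k\})\cup\{j<k: j\not\equiv k \ (\mathrm{mod}\ 2)\},\qquad k=\min Q .
\end{equation}
This is a countdown in a Fibonacci number system.

The main difficulty is to make steepest ascent recharge a block, since this sends the center of the block to its \emph{worse} value. We use several identical leaves for this purpose. When they all disagree with the center, flipping the center resolves all the disagreements at once. This gains more than flipping any one leaf, although it gains less than flipping all of them would.

We prove the following two results:
\begin{enumerate}
\item[(P1)] At treedepth three, steepest ascent can take exponentially many steps under every tie-breaking rule (see Theorem~\ref{thm:steepest}).
\item[(P2)] The lower bound stays superpolynomial for all rules that obtain a $1/\rho$ fraction of the best improvement when $\rho=o(N/\log N)$, and it fails when $\rho=N$ (see Theorems~\ref{thm:greedy} and~\ref{thm:short}).
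\end{enumerate}
Property (P1) settles the question of \citet{CJK26}. Property (P2) determines, up to a logarithmic factor, how far a rule must depart from greed in order to be fast on all instances of treedepth three.

\subsection{Related Work}

The complexity theory of local search goes back to \citet{JPY88}. Finding a local maximum of a quadratic Boolean function is PLS-complete \citep{SY91}, and exponentially long steepest ascents on such functions were constructed by \citet{HL88}. Later work has sought the simplest constraint graphs on which this can happen. \citet{MT10} treated graphs of maximum degree four, \citet{CCKW20} graphs of bounded treewidth, \citet{KvM24} graphs of pathwidth four, and \citet{KVA25} graphs of pathwidth three and maximum degree three. These instances are built from chains of gadgets. They contain long paths and hence have unbounded treedepth.

On the positive side, \citet{KCJ20} proved that all ascents on trees have at most quadratic length. We use their theorem for the matching upper bounds.

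The closest earlier work is \citet{CJK26}. The idea of attaching gadgets of growing weight to one common variable, instead of chaining them, is theirs. Ordering events by giving them small, graded gains is also a standard device in the lower bounds cited above. What is new here is a star that steepest ascent itself discharges and recharges repeatedly, which lets the construction stay at treedepth three.

\section{Problem Formulation}

In this section, we fix the model and the notation. We assume the following throughout:
\begin{enumerate}
\item[(A1)] The objective is a function $f:\{-1,+1\}^N\to\mathbb R$ of the form
\[
f(x)=w_0+\sum_i w_ix_i+\sum_{i<j}w_{ij}x_ix_j .
\]
Equivalently, $f$ is a binary Boolean valued constraint satisfaction problem. Its \emph{constraint graph} has an edge $\{i,j\}$ whenever $w_{ij}\neq0$.
\item[(A2)] A step flips one variable. We write $\gain(i;x)$ for the change in $f$ when $x_i$ is flipped, and $\gamma(x)=\max_i\gain(i;x)$.
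\item[(A3)] An \emph{ascent} takes steps of positive gain until it reaches an assignment with $\gamma(x)\le0$. Its \emph{length} is its number of steps.
\end{enumerate}
For $\rho\ge1$, an ascent is \emph{$\rho$-greedy} if each step, taken from an assignment $x$, has gain at least $\gamma(x)/\rho$. The $1$-greedy ascents are the \emph{steepest ascents}.

A graph has \emph{treedepth} at most $D$ if its vertices can be arranged in a rooted forest with at most $D$ levels so that every edge joins a vertex to one of its ancestors. A single vertex thus has treedepth one. If depth is counted in edges instead, our instances have depth two, so the refutation of the conjecture does not depend on the convention.

Section~\ref{sec:construction} defines the hub counter. Section~\ref{sec:theory} states the results and illustrates them, and Section~\ref{sec:conclusions} concludes. The longer proofs are in the appendices.

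\section{The Hub Counter: Detailed Description}\label{sec:construction}

Fix integers $\rho\ge1$ and $n\ge1$, and put $m=2\rho$. For steepest ascent, the reader may take $\rho=1$ and $m=2$. The instance has a hub $h$ and blocks $j=1,\dots,n$. Block $j$ consists of
\begin{itemize}
\item a \emph{center} $c_j$,
\item a set $T_j$ of $m$ \emph{trigger} leaves,
\item a set $P_j$ of $m$ \emph{pulse} leaves, and
\item a set $K_j$ containing one \emph{keeper} leaf.
\end{itemize}
There are $N=(4\rho+2)n+1$ variables in total. We use the same symbol for a variable and its value. Block $j$ is \emph{charged} if $c_j=+1$ and \emph{discharged} if $c_j=-1$. Define
\[
u_j=(-1)^jh,\qquad v_j=u_jc_j,\qquad M_j=\{z\in T_j\cup P_j\cup K_j: z\ne c_j\}.
\]
We call the leaves in $M_j$ \emph{misaligned} and the other leaves \emph{aligned}.

The weights are built from the following integers:
\begin{equation}\label{eq:scales}
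\theta_j=m^{n-j},\qquad \mu=m^n,\qquad \eta_j=2^{n-j}\mu,\qquad \Delta=2^{n+1}m\mu,\qquad S_j=100^j\Delta .
\end{equation}
A misaligned leaf $z$ of block $j$ pays a cost $g_z(v_j)$, given by
\begin{equation}\label{eq:costs}
\begin{array}{l|cc}
 & g_z(+1) & g_z(-1)\\ \hline
z\in T_j & -\theta_j & 12S_j\\
z\in P_j & \mu & S_j\\
z\in K_j & (2m+2)S_j & mS_j
\end{array}
\end{equation}
The objective is
\begin{equation}\label{eq:f}
f=\sum_{j=1}^n\Big((2m+1)S_j\,\one[c_j=-1]+\eta_ju_j\,\one[c_j=+1]-\sum_{z\in M_j}g_z(v_j)\Big).
\end{equation}
We record three features of this instance.

\subsection{The Constraint Graph}\label{sec:graph}

The first two terms for block $j$ in \eqref{eq:f} depend only on $h$ and $c_j$. For a leaf $z$ of block $j$, write $g_z(v)=\alpha+\beta v$. Since $c_j^2=1$,
\[
\one[z\ne c_j]\,g_z(v_j)=\tfrac12(1-zc_j)(\alpha+\beta u_jc_j)=\tfrac12\big(\alpha+\beta u_jc_j-\alpha zc_j-\beta zu_j\big).
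\]
Hence $f$ satisfies (A1), and every edge joins the hub to another variable or joins a center to one of its own leaves. Placing the hub on the first level, the centers on the second, and the leaves on the third shows that the treedepth is at most three. Deleting the hub leaves $n$ stars with $4\rho+2$ vertices each, so the pathwidth is at most two.

\subsection{The Weights}

The function $f$ is integer valued, and the coefficients of $4f$ are integers with $O(n\log m)=O(N)$ bits. The numbers in \eqref{eq:scales} play different roles. The large numbers $S_j$ increase with $j$, so that one block can overpower all lighter blocks together. The small numbers $\theta_j$ \emph{decrease} with $j$, so that lighter blocks move first. The numbers $\eta_j$ let the lightest charged block set the hub. Finally, $\Delta$ bounds the combined effect of the small terms.

\subsection{The Three Kinds of Leaves}

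The triggers delay a block until its turn comes. In a discharged block, they also prepare the recharge. The pulse leaves lag behind the center when the block fires, and their lag forces the hub to flip. The keeper prevents a charged block from firing when the hub has the wrong value. A block with no misaligned leaves exerts no force of order $S_j$ on the hub, so the lighter blocks can use the hub freely.

\section{Theoretical Analysis of the Hub Counter}\label{sec:theory}

Section~\ref{sec:forests} recalls what happens on forests, which serves as our baseline. Section~\ref{sec:params} introduces the quantities that track the counter, and Section~\ref{sec:main} states the main results. Section~\ref{sec:example} works through an example, and Section~\ref{sec:discussion} collects some remarks.

\subsection{Ascents on Forests}\label{sec:forests}

\begin{proposition}[\citealp{KCJ20}]\label{prop:forest}
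If $f$ satisfies (A1) and its constraint graph is a forest, then every sequence of steps of positive gain has length at most $N(N+1)/2$.
\end{proposition}

The cited result is for trees, and it extends to forests by summing over the components. A graph of treedepth at most two is a forest. Thus three is the smallest treedepth at which a long ascent of any kind can exist.

\subsection{The Counter and Its Value}\label{sec:params}

Let $Q=\{j:c_j=+1\}$ be the set of charged blocks. An assignment is \emph{clean} if $M_j=\emptyset$ for all $j$. With the Fibonacci numbers $F_1=F_2=1$ and $F_{j+1}=F_j+F_{j-1}$, define the \emph{value} of the counter by
\[
V(Q)=\sum_{j\in Q}F_{j+1}.
\]
All our lower bounds use the same starting point $x^{(0)}$: the clean assignment with $Q=\{n\}$ and $h=(-1)^n$. Its value is $F_{n+1}$. We will show that a $\rho$-greedy ascent passes through clean assignments whose values decrease by exactly one at a time.

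\subsection{Main Results}\label{sec:main}

Our results can be summarized as follows:
\begin{itemize}
\item Theorem~\ref{thm:steepest} shows that steepest ascent is exponential at treedepth three.
\item Theorem~\ref{thm:greedy} extends the lower bound to all $\rho$-greedy ascents.
\item Theorem~\ref{thm:short} shows that a short $N$-greedy ascent always exists at treedepth three.
\item Theorem~\ref{thm:regression} transfers the lower bound to stepwise regression.
\end{itemize}

\subsubsection{Steepest Ascent}

\begin{theorem}\label{thm:steepest}
For every $n\ge1$, there is a binary Boolean valued constraint satisfaction problem with $N=6n+1$ variables, $O(N)$-bit integer weights, and a constraint graph of treedepth at most three, together with an initial assignment from which every steepest ascent has length at least $7F_{n+1}=\Omega(1.08^N)$.
\end{theorem}

\begin{proof}
Take four times the objective \eqref{eq:f} with $\rho=1$. Section~\ref{sec:construction} gives the claims about the graph and the weights, and Theorem~\ref{thm:greedy} below gives the length. Finally, $F_{n+1}=\Theta(\varphi^n)$ with $\varphi=(1+\sqrt5)/2$, and $\varphi^{1/6}>1.08$.
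\end{proof}

Theorem~\ref{thm:steepest} refutes the conjecture of \citet{CJK26}. Together with Proposition~\ref{prop:forest}, it completes the classification by treedepth: the longest steepest ascent has length $O(N^2)$ at treedepth at most two, and length $2^{\Theta(N)}$ at every treedepth from three on.

\subsubsection{Approximately Steepest Ascent}

One might hope to escape the lower bound by occasionally choosing a step that is good but not the best. The next theorem rules this out.

\begin{theorem}\label{thm:greedy}
Let $\rho,n\ge1$ be integers. On the hub counter with $N=(4\rho+2)n+1$ variables, every $\rho$-greedy ascent from $x^{(0)}$ has length at least $(4\rho+3)F_{n+1}$.
\end{theorem}

The proof is in Appendix~\ref{app:greedy}. Adding variables on which $f$ does not depend gives a lower bound of $2^{\Omega(N/\rho)}$ for every $N\ge4\rho+3$. The theorem concerns \emph{all} $\rho$-greedy ascents. It therefore applies to rules that use randomness, memory, or unlimited lookahead to choose among the permitted steps.

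\subsubsection{A Short Ascent That Is Mildly Greedy}

The bound in Theorem~\ref{thm:greedy} is superpolynomial when $\rho=o(N/\log N)$. This range is optimal up to the logarithm.

\begin{theorem}\label{thm:short}
Suppose that $f$ satisfies (A1) and that its constraint graph has treedepth at most three. Fix a rooted forest that witnesses this. At an assignment $x$ with $\gamma(x)>0$, flip a third-level variable of gain at least $\gamma(x)/N$ if there is one, and otherwise take a steepest step. From every initial assignment, this rule produces an $N$-greedy ascent of length at most $N^3+N$.
\end{theorem}

The proof is in Appendix~\ref{app:short}. In particular, a local maximum of the hub counter can be reached from $x^{(0)}$ in polynomially many improving steps. The long running time is caused by the greedy choice.

\subsubsection{Stepwise Regression}

Let $X$ be a real matrix with $N$ linearly independent columns, and let $y$ be a response vector. For $A\subseteq\{1,\dots,N\}$, let $\mathrm{RSS}(A)$ be the residual sum of squares after regressing $y$ on the columns in $A$. \emph{Stepwise regression} with the criterion $\mathrm{RSS}(A)+|A|$ starts from $A=\emptyset$. It repeatedly makes the single addition or deletion that lowers the criterion the most, and it stops when none does. This is the single best replacement algorithm of \citet{SIBD11} with unit penalty.

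\begin{theorem}\label{thm:regression}
For every $n\ge1$ and $\delta>0$, there are $y\in\mathbb R^N$ and $X\in\mathbb R^{N\times N}$, with $N=6n+1$, such that:
\begin{enumerate}
\item[(i)] $X$ has unit columns and $\|X^TX-I\|_2\le\delta$;
\item[(ii)] the graph of nonzero off-diagonal entries of $X^TX$ has treedepth at most three;
\item[(iii)] stepwise regression takes at least $7F_{n+1}$ steps, however ties are broken.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:regression}.

\subsection{Example}\label{sec:example}

Take $\rho=1$ and $n=4$. By \eqref{eq:update}, the charged set runs through
\[
\{4\}\to\{1,3\}\to\{3\}\to\{2\}\to\{1\}\to\emptyset,
\]
and the corresponding values are $5,4,3,2,1,0$.

Next, we follow the contribution of one block $j$ to $f$. We measure it in units of $S_j$ and ignore terms of size at most $\Delta$. A charged block with no misaligned leaves contributes $0$. When $u_j=+1$ and its turn has come, its two triggers flip with negligible gain. The center then flips, raising the contribution to $1$, and the keeper flips, raising it to $3$. Each of the two pulse leaves now offers a gain of $1$, but the hub offers $2$, less a small amount owed to lighter blocks. So the hub flips, and the contribution becomes $5$. The block has fired.

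Later, with $u_j=-1$, the two triggers become misaligned again, with negligible gain. A heavier block then forces the hub to flip, and the contribution drops from $5$ to $-19$. Flipping the two triggers back would restore the contribution $5$, but each of them gains only $12$, whereas the center gains $13$. Steepest ascent flips the center, reaching $-6$, and then the keeper, reaching $0$. The block has been recharged.

\subsection{Discussion}\label{sec:discussion}

\begin{remark}\textbf{(Size of the Weights)}
Exponentially large weights cannot be avoided. With integer weights, each step gains at least one, so the length of an ascent is at most $\max f-\min f$.
\end{remark}

\begin{remark}\textbf{(Size of the Stars)}
The stars in Theorem~\ref{thm:steepest} have five leaves. We do not know the smallest number of leaves that allows an exponential steepest ascent. In particular, our argument does not apply to stars with one leaf, that is, to triangles glued at a common vertex.
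\end{remark}

\begin{remark}\textbf{(Other Rules)}
A rule that flips a uniformly random improving variable need not be $\rho$-greedy for any polynomial $\rho$, and our results say nothing about it. We also leave open the logarithmic gap between Theorems~\ref{thm:greedy} and~\ref{thm:short}.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

We have shown that one shared Boolean variable, attached to independent stars of constant size, is enough to make steepest ascent exponentially slow. This disproves the conjecture that treedepth four is needed and identifies three as the exact threshold. The same construction defeats every rule that stays within a factor $o(N/\log N)$ of the best improvement, while a factor of $N$ is enough to guarantee a short ascent.

\appendix

\section{Proof of Theorem~\ref{thm:greedy}}\label{app:greedy}

The proof uses the block states listed in Table~\ref{tab:states}, whose entries are verified in Appendix~\ref{app:lemmas}. By Lemma~\ref{lem:gains}, the gain of a center or a leaf depends only on the state of its own block, and the gain of the hub is
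\begin{equation}\label{eq:hub}
b+\sum_{j=1}^nH_j,\qquad\text{where}\quad b=-2\sum_{j\in Q}\eta_ju_j
\end{equation}
and $H_j$ depends only on the state of block $j$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccclcc}
\toprule
State & $c$ & $v$ & $M$ & Improving leaves (gain) & Center & $H$\\
\midrule
$\Idle$ & $\pm$ & $-$ & $\emptyset$ & none & $<0$ & $0$\\
$\Wait_t$ & $\pm$ & $+$ & $t$ triggers & aligned triggers $(\theta)$ & see caption & $-t(12S+\theta)$\\
$\Fire_1$ & $-$ & $-$ & $P\cup K$ & keeper $(mS)$, pulses $(S)$ & $<0$ & $-2S-m\mu$\\
$\Fire_2$ & $-$ & $-$ & $P$ & pulses $(S)$ & $<0$ & $m(S-\mu)$\\
$\Load_1$ & $-$ & $-$ & $T$ & triggers $(12S)$ & $>6mS$ & $m(12S+\theta)$\\
$\Load_2$ & $+$ & $+$ & $P\cup K$ & keeper $((2m+2)S)$, & $<0$ & $2S+m\mu$\\
 & & & & pulses $(\mu)$, triggers $(\theta)$ & & \\
$\Drain_q$ & $\pm$ & $+$ & $q$ pulses & misaligned pulses $(\mu)$, & $<0$ & $-q(S-\mu)$\\
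 & & & & triggers $(\theta)$ & & \\
\bottomrule
\end{tabular}
\caption{The states of a block, with the index $j$ omitted. Here $0\le t\le m$ and $1\le q\le m$. In $\Wait_t$, the gain of the center is negative unless $c=+1$ and $t=m$, in which case it is at least $S-\Delta$.}
\label{tab:states}
\end{table}

We repeatedly use the following observation: if some flip has gain $a>0$, then a $\rho$-greedy step cannot be a flip of gain less than $a/\rho$. Recall that $\rho=m/2$.

\begin{lemma}\label{lem:round}
Let $x$ be a clean assignment with $Q\ne\emptyset$. Put $k=\min Q$ and $J=\{j<k:j\not\equiv k\pmod 2\}$. Every $\rho$-greedy ascent from $x$ reaches, after at least $2m+3$ steps, a clean assignment whose charged set is $(Q\setminus\{k\})\cup J$.
\end{lemma}

\begin{proof}
We divide the ascent into five phases. In each phase we exhibit an improving flip, so the ascent cannot stop, and we determine all flips that it may take.

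\medskip\noindent\emph{Phase 0: setting the hub.}
In a clean assignment, every block is in state $\Idle$ or $\Wait_0$. Hence all $H_j$ vanish, and apart from the hub only triggers can improve, with gains at most $\theta_1$. By Lemma~\ref{lem:scales}(b),
\[
b\ge2\mu\ \text{ if }u_k=-1,\qquad b\le-2\mu\ \text{ if }u_k=+1 .
\]
If $u_k=-1$, then the ascent must flip the hub, because $\theta_1<2\mu/\rho$. The assignment stays clean. We may therefore assume that $u_k=+1$ and $b<0$.

\medskip\noindent\emph{Phase 1: the triggers.}
Every block $j<k$ is discharged and has $u_j=(-1)^{j-k}$, so $v_j=+1$ exactly when $j\in J$. Also $v_k=+1$. Thus the blocks in $J\cup\{k\}$ are in state $\Wait_0$, and the other blocks below $k$ are in state $\Idle$.

We claim that the ascent now flips all triggers of the blocks in $J\cup\{k\}$, in increasing order of the block index. Suppose that it has done so up to some point and that block $k$ is not yet in state $\Wait_m$. All blocks are in state $\Idle$ or $\Wait_t$, so all $H_j\le0$. Since $b$ is unchanged, the hub has negative gain. No charged block is in state $\Wait_m$, so all centers have negative gain. The improving flips are therefore the aligned triggers of the blocks with $v_j=+1$. The least index $j$ of such a block that still has an aligned trigger lies in $J\cup\{k\}$. For every $j'>j$ we have $\theta_{j'}\le\theta_j/m<\theta_j/\rho$, so the next step flips an aligned trigger of block $j$. This proves the claim.

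At the end of this phase, the blocks in $J\cup\{k\}$ are in state $\Wait_m$. The phase has at least $m$ steps.

\medskip\noindent\emph{Phase 2: block $k$ fires.}
During the next three steps, the only improving flips inside blocks other than $k$ are triggers of blocks above $k$, with gains at most $\theta_1$. Moreover, $H_j=0$ for $j\notin J\cup\{k\}$, and $H_j<0$ for $j\in J$.

First, the center $c_k$ has gain at least $S_k-\Delta>\rho\theta_1$, and the hub still has negative gain. So $c_k$ flips. This negates $c_k$ and $v_k$ and complements $M_k$, which puts block $k$ in state $\Fire_1$.

Second, the hub now has gain at most $-2S_k+\Delta<0$, since $|b|\le\Delta$. The keeper of block $k$ has gain $mS_k$, and every other flip has gain at most $S_k<mS_k/\rho$. So the keeper flips, and block $k$ enters state $\Fire_2$.

Third, define
\[
\Lambda=m(S_k-\mu)-13m\sum_{j<k}S_j-\Delta .
\]
By Lemma~\ref{lem:scales}(c) and (d),
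\begin{equation}\label{eq:Lambda}
\Lambda\ge mS_k\Big(1-\frac{13}{99}-\frac1{100}\Big)>\frac34mS_k>\rho S_k .
\end{equation}
In every state of Table~\ref{tab:states} we have $|H_j|\le13mS_j$. By \eqref{eq:hub}, the hub therefore has gain at least $\Lambda$. Every other flip has gain at most $S_k<\Lambda/\rho$. So the hub flips.

Flipping the hub negates every $v_j$ and preserves every $c_j$ and $M_j$. Hence block $k$ enters state $\Drain_m$, and every block in $J$ enters state $\Load_1$. Every other block is in state $\Idle$ or $\Wait_0$.

\medskip\noindent\emph{Phase 3: the blocks in $J$ recharge.}
Suppose that block $k$ is in state $\Drain_m$, that each block in $J$ is in state $\Load_1$, $\Load_2$, or $\Drain_m$, and that all other blocks are in state $\Idle$ or $\Wait_0$. Suppose also that at least one block is in state $\Load_1$ or $\Load_2$.

Since $H_k=-m(S_k-\mu)$, the hub has gain at most $-\Lambda<0$. Some flip has gain at least $(2m+2)S_1>\rho\mu$, which excludes all flips of gain at most $\mu$. In a block $j$ in state $\Load_1$, the center has gain greater than $6mS_j=\rho\cdot12S_j$, which excludes the triggers of that block. By Table~\ref{tab:states}, only two kinds of steps remain:
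\begin{itemize}
\item flipping the center of a block in state $\Load_1$, which takes it to $\Load_2$ and makes it charged;
\item flipping the keeper of a block in state $\Load_2$, which takes it to $\Drain_m$.
\end{itemize}
After exactly $2|J|$ steps, in whatever order they are taken, all blocks in $J$ are charged and in state $\Drain_m$. Block $k$ is discharged and still in state $\Drain_m$.

\medskip\noindent\emph{Phase 4: cleaning up.}
Suppose that every block is in state $\Idle$, $\Wait_0$, or $\Drain_q$ for some $q$, and that at least one is in a state $\Drain_q$. Then all $H_j\le0$, and at least one $H_j$ is at most $-(S_1-\mu)$. The hub has gain at most $-(S_1-\mu)+\Delta<0$, and all centers have negative gain. A misaligned pulse leaf has gain $\mu$, and a trigger has gain at most $\theta_1=\mu/m<\mu/\rho$. So the next step aligns a pulse leaf. It takes its block from $\Drain_q$ to $\Drain_{q-1}$ if $q\ge2$, and to $\Wait_0$ if $q=1$.

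After $m(|J|+1)\ge m$ such steps, the assignment is clean. The only centers that have flipped are those in $J\cup\{k\}$, once each. The charged set is thus $(Q\setminus\{k\})\cup J$. Phases 1, 2, and 4 contain at least $m+3+m$ steps in total.
\end{proof}

We now complete the proof of the theorem. For every $k\ge1$,
\[
\sum_{\substack{1\le j<k\\ j\not\equiv k\ (\mathrm{mod}\ 2)}}F_{j+1}=F_{k+1}-1 .
\]
Indeed, this holds for $k=1$ and $k=2$, and passing from $k-2$ to $k$ adds $F_k$ to both sides. In Lemma~\ref{lem:round}, the set $J$ is disjoint from $Q$ because $k=\min Q$. Consequently,
\[
V\big((Q\setminus\{k\})\cup J\big)=V(Q)-1 .
\]
The initial value is $F_{n+1}$, and $Q\neq\emptyset$ whenever $V(Q)>0$. Since the remainder of a $\rho$-greedy ascent is again $\rho$-greedy, Lemma~\ref{lem:round} applies $F_{n+1}$ times in succession. The length is at least $(2m+3)F_{n+1}=(4\rho+3)F_{n+1}$. \qed

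\section{Proof of Theorem~\ref{thm:short}}\label{app:short}

The rule is $N$-greedy by definition. Let $Z$ be the set of third-level variables, and let $I$ be the set of all other variables. No two variables in $Z$ are adjacent, so they can be optimized independently. Hence
\begin{equation}\label{eq:Phi}
\Phi(x_I):=\max_{x'_Z}f(x_I,x'_Z)=f(x)+\sum_{z\in Z}\max\{\gain(z;x),0\}.
\end{equation}
Each $z\in Z$ interacts only with its parent and its grandparent. Maximizing over $z$ thus produces a function of these two variables, and every function of two Boolean variables is quadratic. It follows that $\Phi$ satisfies (A1), and that every edge of its constraint graph joins a root to one of its children. This graph is a forest.

Suppose that the rule flips a variable of $I$, moving from $x$ to $x'$. Then this step has gain $\gamma(x)$, and every variable of $Z$ has gain less than $\gamma(x)/N$ at $x$. By \eqref{eq:Phi},
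\[
\Phi(x'_I)\ge f(x')=f(x)+\gamma(x)>\Phi(x_I).
\]
Flips in $Z$ do not change $x_I$. The flips in $I$ therefore form a sequence of improving steps for $\Phi$. By Proposition~\ref{prop:forest}, their number $L$ is at most $N(N+1)/2$.

While $x_I$ is fixed, each variable of $Z$ flips at most once. Since $|Z|\le N-1$, the total length is at most
\[
L+(L+1)(N-1)\le N(L+1)\le N^3+N . \qquad\qed
\]

\section{Proof of Theorem~\ref{thm:regression}}\label{app:regression}

Take the hub counter with $\rho=1$. Identify an assignment with the set $A$ of variables on which it differs from $x^{(0)}$. Then
\[
f(A)=f(\emptyset)+\sum_{i\in A}a_i+\sum_{\substack{i<j\\ i,j\in A}}a_{ij},
\]
where $a_{ij}\ne0$ only on edges of the constraint graph. Let $B$ be the symmetric matrix with zero diagonal and $B_{ij}=-a_{ij}/2$ for $i<j$. Let $a=(a_i)$, and let $e$ be the all-ones vector. For small $\varepsilon>0$, set
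\[
X=(I+\varepsilon B)^{1/2},\qquad y=X^{-1}\big(e+\tfrac\varepsilon2a\big).
\]
Then $X^TX=I+\varepsilon B$. This gives (ii), and it gives (i) when $\varepsilon$ is small enough. Since $X^Ty=e+\frac\varepsilon2a$,
\begin{align*}
\mathrm{RSS}(A)&=\|y\|^2-\big(e+\tfrac\varepsilon2a\big)_A^T\,(I+\varepsilon B_{AA})^{-1}\big(e+\tfrac\varepsilon2a\big)_A\\
&=\|y\|^2-|A|-\varepsilon\big(f(A)-f(\emptyset)\big)+O(\varepsilon^2).
\end{align*}
There are finitely many sets $A$, so we can choose $\varepsilon$ such that the remainder is less than $\varepsilon/4$ in absolute value for all of them. The decrease in $\mathrm{RSS}(A)+|A|$ caused by one addition or deletion, divided by $\varepsilon$, then differs from the corresponding gain of $f$ by less than $1/2$.

All gains of $f$ are integers. Hence, whenever $f$ has an improving flip, stepwise regression takes a step, and that step is a steepest step for $f$. Theorem~\ref{thm:greedy} now gives (iii). \qed

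\section{Supporting Lemmas}\label{app:lemmas}

This appendix contains the calculations used in Appendix~\ref{app:greedy}.

\begin{lemma}\label{lem:scales}
The numbers in \eqref{eq:scales} satisfy the following.
\begin{enumerate}
\item[(a)] $\mu=m\theta_1$, and $\theta_j=m\theta_{j+1}$ for $j<n$.
\item[(b)] $\eta_k-\sum_{j>k}\eta_j=\mu$ for every $k$.
\item[(c)] $2\sum_j\eta_j\le\Delta/2$, and $m\theta_j\le\mu\le m\mu\le\Delta/4$ for every $j$.
\item[(d)] $\Delta\le S_k/100$ and $\sum_{j<k}S_j\le S_k/99$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
These follow from \eqref{eq:scales} by summing geometric series, using $m\ge2$ and $n\ge1$.
\end{proof}

For a set $M$ of leaves of one block, write $g(M,v)=\sum_{z\in M}g_z(v)$, and let $M^c$ be the set of the remaining leaves of that block.

\begin{lemma}\label{lem:gains}
At every assignment, the gains of the hub counter are as follows.
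\begin{enumerate}
\item[(a)] A leaf $z$ of block $j$ has gain $g_z(v_j)$ if it is misaligned, and $-g_z(v_j)$ if it is aligned.
\item[(b)] The center $c_j$ has gain $c_j\big((2m+1)S_j-\eta_ju_j\big)+g(M_j,v_j)-g(M_j^c,-v_j)$.
\item[(c)] The hub has gain \eqref{eq:hub}, with $H_j=g(M_j,v_j)-g(M_j,-v_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Flipping a leaf changes only its membership in $M_j$. Flipping $c_j$ negates $c_j$ and $v_j$ and replaces $M_j$ by $M_j^c$. Flipping $h$ negates every $u_j$ and $v_j$ and preserves every $c_j$ and $M_j$. The formulas now follow from \eqref{eq:f}.
\end{proof}

\begin{lemma}\label{lem:table}
The entries of Table~\ref{tab:states} are correct.
\end{lemma}

\begin{proof}
We omit the index $j$. By Lemma~\ref{lem:gains}(a) and \eqref{eq:costs}, the improving leaves when $v=-1$ are exactly the misaligned ones. When $v=+1$, they are the aligned triggers, the misaligned pulse leaves, and the keeper if it is misaligned. This gives the column of improving leaves.

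By Lemma~\ref{lem:gains}(c), a misaligned trigger, pulse leaf, or keeper contributes
\[
-v(12S+\theta),\qquad -v(S-\mu),\qquad v(m+2)S,
\]
respectively, to $H$. Summing over $M$ gives the last column.

Each leaf occurs exactly once in the formula of Lemma~\ref{lem:gains}(b). The terms involving $\eta$, $\theta$, and $\mu$ therefore total at most $\eta+m\theta+m\mu\le\Delta\le S/100$ in absolute value, by Lemma~\ref{lem:scales}. Up to this error, the gain of the center is $S$ times the following number:
\[
\begin{array}{ll}
\Idle: & c(2m+1)-(2m+2)\le-1,\\[2pt]
\Wait_t: & c(2m+1)-12(m-t)-2m,\\[2pt]
\Fire_1: & -(2m+1)+2m=-1,\\[2pt]
\Fire_2: & -(2m+1)+m-(2m+2)=-(3m+3),\\[2pt]
\Load_1: & -(2m+1)+12m-(2m+2)=8m-3,\\[2pt]
\Load_2: & (2m+1)+(2m+2)-12m=-(8m-3),\\[2pt]
\Drain_q: & c(2m+1)-12m-(m-q)-m\le1-11m .
\end{array}
\]
The number for $\Wait_t$ equals $1$ if $c=+1$ and $t=m$, and it is at most $-1$ otherwise. For $\Load_1$, the inequality $m\ge2$ gives $(8m-3)S-\Delta\ge(6m+1)S-\Delta>6mS$. All the remaining numbers are at most $-1$, so the corresponding gains are negative.
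\end{proof}

\end{document}
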